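\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\bs}{\mathsf{b}}
\newcommand{\ws}{\mathsf{w}}
\newcommand{\fs}{\mathsf{f}}
\newcommand{\vs}{\mathsf{v}}
\newcommand{\es}{\mathsf{e}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Am}{\mathscr{A}}
\newcommand{\md}{\boldsymbol{d}}
\newcommand{\ma}{\boldsymbol{\alpha}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
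\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\title{Lifted angles and local formulas\\ for minimal bipartite dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boutillier, Cimasoni and de Tili\`ere proved that Fock's Kasteleyn operator on a
minimal graph is inverted by contour integrals on an M-curve, and that in the
periodic case these integrals describe the ergodic Gibbs measures of Kenyon,
Okounkov and Sheffield. We give a short proof of both statements, in any genus.
One inequality between lifts of the train-track angles yields the Kasteleyn
condition, the contours and the inversion formula. The Gibbs measures are then
identified by the minimum principle, without evaluating any integral.
\end{abstract}

\section{Introduction}

This note gives a new proof of the main result of~\cite{BCdT}. That result
extends the local formula found by Kenyon~\cite{Ken} in genus~$0$, and its
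elliptic version~\cite{BCdTell}, to the weights introduced by Fock~\cite{Fock}
in arbitrary genus. We begin with its statement; all terms are defined in
Sections~\ref{sec:M} and~\ref{sec:Fock}.

Let $\Sigma$ be an M-curve of genus $g\ge1$, with involution $\sigma$, real
circles $A_0,\dots,A_g$ and closed upper half $\Sigma^+$, and let
$t\in\RR^g$. Let $\Gs$ be an infinite minimal graph, $\T$ its set of
train-tracks, $\ma\colon\T\to A_0$ a monotone angle map and $\md$ the discrete
Abel map. If the edge $\ws\bs$ lies between the faces $\fs,\fs'$ and is crossed
by train-tracks of angles $\alpha,\beta$, Fock's operator has the entry
\begin{equation}\label{eq:K}
\Ks_{\ws,\bs}=\frac{E(\wt\alpha,\wt\beta)}
{\theta(t+\md(\fs))\,\theta(t+\md(\fs'))}\,.
\end{equation}
Each pair of a black vertex $\bs$ and a white vertex $\ws$ comes with an explicit
meromorphic $1$-form $g_{\bs,\ws}$ on $\Sigma$, whose poles lie in an arc
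$s_{\bs,\ws}\subset A_0$ called its \emph{sector}. For
$u_0\in\D:=\Sigma^+\setminus\ma(\T)$, set
\begin{equation}\label{eq:A}
\As^{u_0}_{\bs,\ws}=\frac1{2i\pi}\int_{\sigma(u_0)}^{u_0}g_{\bs,\ws}\,,
\end{equation}
where the path is symmetric under $\sigma$ and crosses $A_0$ outside the sector.

\begin{thm}[\cite{BCdT}]\label{thm:inv}
The operator $\Ks$ is a Kasteleyn operator, and
$\Ks\As^{u_0}=\mathrm{Id}$ and $\As^{u_0}\Ks=\mathrm{Id}$ for every $u_0\in\D$.
\end{thm}

If the model is $\ZZ^2$-periodic, translating $\bs$ by the two basis vectors
multiplies $g_{\bs,\ws}$ by two meromorphic functions $z_1,z_2$. Write
$\ell=(\log|z_1|,\log|z_2|)$.

\begin{thm}[\cite{BCdT}]\label{thm:Gibbs}
In the periodic case, $(z_1,z_2)$ parametrizes the spectral curve birationally,
and $\ell$ is a homeomorphism from $\D$ onto its amoeba. For every $u_0\in\D$,
the operator $\As^{u_0}$ is the inverse constructed in~\cite{KOS} for the
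magnetic field $\ell(u_0)$. Thus the formula
\begin{equation}\label{eq:P}
\PP^{u_0}(\ws_1\bs_1,\dots,\ws_k\bs_k)=\Bigl(\prod_{j=1}^k\Ks_{\ws_j,\bs_j}\Bigr)
\det_{1\le i,j\le k}\bigl(\As^{u_0}_{\bs_i,\ws_j}\bigr),
\end{equation}
for distinct edges $\ws_j\bs_j$, defines an ergodic Gibbs measure, and every
measure of the two-parameter family of~\cite{KOS} is of this form. It is solid
for $u_0\in A_0$, gaseous for $u_0\in A_1\cup\dots\cup A_g$, and liquid otherwise.
\end{thm}

In~\cite{BCdT}, Theorem~\ref{thm:inv} rests on two forms of Fay's identity, on an
auxiliary function $H^{u_0}$ with a prescribed jump, and on four combinatorial
lemmas from~\cite{BCdTell,BCdTimm}. For Theorem~\ref{thm:Gibbs}, the forms
$g_{\bs,\ws}$ are matched with the adjugate of the Fourier transform of $\Ks$,
the double integral of~\cite{KOS} is reduced by residues, and the resulting
contours are followed on $\Sigma$. Birationality is obtained from the slopes of
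the gaseous phases and a theorem of Brugall\'e~\cite{Bru}. Later papers such
as~\cite{BdT,BBG,Ich} build on these results, and we know of no other proof.

None of these steps is needed here. They are replaced by two observations.
\begin{itemize}
\item The angles of the train-tracks separating two points have natural real
lifts, which satisfy a simple inequality (Lemma~\ref{lem:key}). In terms of these
lifts, $\As^{u_0}_{\bs,\ws}$ is an integral along a \emph{fixed} path plus an
integer combination of residues. The integers do not change when $\bs$ goes round
a white vertex other than $\ws$, and they increase by one when $\bs$ goes
round~$\ws$. This gives Theorem~\ref{thm:inv}.
\item By the minimum principle, the path in~\eqref{eq:A} can be chosen to run
downhill from $u_0$. Hence $\As^{u_0}$ tends to zero at infinity in the
appropriate gauge, and only one inverse does so. The same argument covers the
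three phases.
\end{itemize}
The proofs use three classical facts on Riemann surfaces, listed in
Section~\ref{sec:M}, and, for Theorem~\ref{thm:Gibbs}, the general theory of
periodic dimers recalled in Section~\ref{sub:prelim}. The original proof relies
on this theory too. The other results of~\cite{BCdT}, on divisors, slopes and
the realization of Harnack curves, are not discussed.

\begin{rem}
We define monotonicity by means of lifts, whereas~\cite{BCdT} uses triples of
train-tracks. Section~\ref{sec:more} shows that nothing is lost. The two notions
agree for periodic graphs. In general, ours covers every angle map of~\cite{BCdT}
for which zeros and poles are separated on $A_0$, as the definition
of~\eqref{eq:A} requires. We also show by an example that the condition on
triples, taken literally, does not always ensure this separation.
\end{rem}

Several ideas are borrowed. Weighting residues by lifted angles goes back to
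Kenyon~\cite{Ken} in genus~$0$, see also~\cite{BMS}. The separation of zeros and
poles is the counterpart of weak separation for plabic graphs~\cite{OPS}.
Obtaining the kernel of $\Ks$ from a non-special divisor instead of Fay's identity
is Krichever's method~\cite{Kri}, applied to Fock's weights in~\cite{BBS}.
Recognizing an inverse by its decay is used in~\cite{Ken,BdTR} for particular
measures, and saddle point asymptotics of $\As^{u_0}$ in genus~$1$ are
in~\cite{BCdTell}. Level lines of harmonic functions control the growth of
finite-gap Green functions in~\cite{Vas}.

\subsubsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:M} collects what we need about M-curves.
\item Section~\ref{sec:Fock} introduces lifted angles and proves
Theorem~\ref{thm:inv}.
\item Section~\ref{sec:per} proves the decay estimate and Theorem~\ref{thm:Gibbs}.
\item Section~\ref{sec:more} compares the two definitions of monotonicity.
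\end{itemize}

\section{M-curves}\label{sec:M}

This section fixes the notation and records the signs of the theta function and
of the prime form. Its content is classical.

An \emph{M-curve} is a compact Riemann surface $\Sigma$ of genus $g$ with an
anti-holomorphic involution $\sigma$ whose fixed locus consists of $g+1$ circles.
They cut $\Sigma$ into two halves, and we orient them so that
$\partial\Sigma^+=A_0-(A_1+\dots+A_g)$. Complete $A_1,\dots,A_g$ into a symplectic
basis by cycles with $\sigma_*B_j=-B_j$. Let $\vec\omega$ be the normalized basis
of holomorphic forms, $\Omega$ the period matrix,
$\theta(x)=\sum_{n\in\ZZ^g}e^{i\pi(n\cdot\Omega n+2n\cdot x)}$ the theta function
and $E$ the prime form. A divisor of degree zero on the universal cover
$\wt\Sigma$ is identified with its Abel image in $\CC^g$.

We identify $A_0$ with $\RR/\ZZ$ by an oriented analytic coordinate, and one lift
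$\wt A_0\subset\wt\Sigma$ with $\RR$. This coordinate trivializes
half-differentials along $\wt A_0$. The following facts hold on any compact
Riemann surface, see~\cite[Chapters I and II]{Fay} and~\cite[Chapter VI]{FK}.
\begin{itemize}
\item[(R1)] The form $E(x,y)$ is antisymmetric. It vanishes exactly when $x$ and
$y$ have the same projection, to first order, and $E(x,y)\sim y-x$ near the
diagonal. For a non-singular odd characteristic $\delta$, one has
$E(x,y)^2=\theta[\delta](y-x)^2/(\zeta(x)\zeta(y))$, where
$\zeta=d\theta[\delta](0)\cdot\vec\omega$.
\item[(R2)] For $e\in\CC^g$ and $x,y\in\wt\Sigma$, the expression
$\dfrac{\theta(e+u-x)\,\theta(-e+u-y)}{E(x,u)\,E(y,u)}$ is a meromorphic $1$-form
in $u\in\Sigma$.
\item[(R3)] If $u\mapsto\theta(e+u-x)$ is not identically zero, then no non-zero
holomorphic $1$-form vanishes on its divisor of zeros (Riemann's theorem).
\end{itemize}

\begin{lem}\label{lem:pos}
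Divisors of degree zero on $\wt A_0$ are real, $\theta$ is positive on $\RR^g$, and
$E(x,y)/\sin\pi(y-x)$ is positive on $\wt A_0\times\wt A_0$.
\end{lem}

\begin{proof}
The holomorphic forms $\overline{\sigma^*\vec\omega}$ and $\vec\omega$ have the
same $A$-periods, so they are equal. Hence $\vec\omega$ is real along $A_0$, and
$\Omega=iY$ with $Y$ real and positive definite. Poisson summation gives
\[
\theta(x)=(\det Y)^{-1/2}\sum_{n\in\ZZ^g}e^{-\pi(x-n)\cdot Y^{-1}(x-n)}>0
\qquad(x\in\RR^g).
\]
Pairing opposite terms in its series shows that $\theta[\delta]$ is real on
$\RR^g$. By (R1), the quotient $E(x,y)/\sin\pi(y-x)$ is therefore continuous and
non-zero on $\RR^2$, with a real square. It is positive on the diagonal, hence
everywhere.
\end{proof}

\section{Fock's operator and its inverses}\label{sec:Fock}

All the planar topology is done in Section~\ref{sub:lift}. We then check the
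Kasteleyn condition in Section~\ref{sub:Kast}, construct the kernel in
Section~\ref{sub:ker}, and invert $\Ks$ in Section~\ref{sub:inv}.

\subsection{Train-tracks and lifted angles}\label{sub:lift}

Let $\Gs$ be a locally finite bipartite graph in the plane $\CC$ whose faces are
bounded discs. In each corner of each face, join the midpoints of the two edges
by an arc. These arcs form curves, the \emph{train-tracks}, two of which cross at
each midpoint. They are oriented with the adjacent black vertices on their right.
They cut the plane into regions, one for each vertex and one for each face, and we
represent a face by a point of its region.

We always draw an edge with $\ws$ on the west, $\bs$ on the east, $\fs$ on the
north and $\fs'$ on the south. It is then crossed by a train-track $T_\alpha$
heading north-east and a train-track $T_\beta$ heading north-west.

We assume that $\Gs$ is \emph{minimal}: train-tracks are simple bi-infinite
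curves, and any two of them visit their common points in opposite orders. Such a
graph is simple. Write $R(T)$ and $L(T)$ for the open right and left sides
of~$T$. Two train-tracks are \emph{parallel} if their right sides are nested.

By minimality, the outgoing ends of two train-tracks are eventually disjoint. A
\emph{lifted end} $\wh T$ is a train-track $T$ with a continuous determination of
the argument along its outgoing end, and $\wh T+1$ is obtained by adding $2\pi$.
Lifted ends are eventually disjoint rays in the universal cover of a neighborhood
of infinity, so they are totally ordered in the counterclockwise direction.

\begin{defi}\label{def:mono}
A map $\ma\colon T\mapsto\alpha_T\in A_0=\RR/\ZZ$ is \emph{monotone} if there are
real lifts $a(\wh T)$ of the angles $\alpha_T$ such that $a(\wh T+1)=a(\wh T)+1$,
and $a(\wh S)<a(\wh T)$ whenever $\wh S<\wh T$ and $S,T$ are not parallel.
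\end{defi}

Fix such a map. Train-tracks with the same angle are then parallel.

Let $(x,y)$ be a pair of distinct points of the plane. We always equip it with a
real determination of $\arg(x-y)$, which follows by continuity when the points
move. Call $T$ a \emph{pole-track} of $(x,y)$ if $x\in R(T)$ and $y\in L(T)$, and
a \emph{zero-track} if $x\in L(T)$ and $y\in R(T)$. In either case, move $x$ to
$T$ within its own side, and then forward along $T$ to infinity. Since
$\arg(x-y)-\arg x$ tends to $0$ modulo $2\pi$, this selects a lifted end $\wh T$.
The route does not matter, because the closed side containing $x$ is simply
connected and misses $y$. We call
\[
a_T=a_T(x,y):=a(\wh T)
\]
the \emph{lifted angle} of $T$. It obeys two rules.
\begin{itemize}
\item[(a)] It is constant as long as neither point meets $T$, and it increases by
$1$ if $2\pi$ is added to $\arg(x-y)$.
\item[(b)] Let $x\in R(T)$ and $y\in L(T)$ cross $T$ at the same moment. Then
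$a_T$ is unchanged if $x$ crosses ahead of $y$ along $T$, and decreases by $1$
otherwise.
\end{itemize}
Rule (a) is clear. In the first case of (b), one can slide $x$ to infinity along
$T$ at the moment of crossing, so the same end is selected before and after. If
$T$ is straightened, this case is a counterclockwise half-turn of $x-y$ and the
other case is a clockwise half-turn, so the two results differ as stated by (a).

\begin{lem}\label{lem:key}\leavevmode
\begin{enumerate}
\item If $S$ is a pole-track and $T$ a zero-track of $(x,y)$, then
$a_T<a_S<a_T+1$.
\item If $S$ and $T$ are pole-tracks of $(x,y)$, then $|a_S-a_T|<1$.
\item If $\ws\bs$ is an edge and $(x,y)=(\bs,\ws)$, then
$a_{T_\alpha}<a_{T_\beta}<a_{T_\alpha}+1$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Walk along the boundary of a component of $R(S)\cap L(T)$, keeping the
component on the right. One follows $S$ forwards and $T$ backwards, in turn. By
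minimality, both kinds of arcs lead to a later point of $S$, so the walk cannot
close up. The component is thus unbounded, and there is a ray $r_x$ from $x$ to
infinity in $R(S)\cap L(T)$. Likewise, there is a ray $r_y$ from $y$ to infinity
in $L(S)\cap R(T)$.

Since $S$ has $r_x$ on its right and $r_y$ on its left, and the reverse holds for
$T$, the counterclockwise order of the four outgoing ends is $r_y,T,r_x,S$. The
determination of $\arg(\,\cdot-y)$ at $x$ extends to the complement of $r_y$. This
set contains the closures of $R(S)$ and $L(T)$, so the extension selects both
$\wh S$ and $\wh T$. Therefore $\wh T<\wh S<\wh T+1$. As $S$ and $T$ are not
parallel, Definition~\ref{def:mono} applies.

2. Suppose first that $S$ and $T$ are parallel, say $R(S)\subset R(T)$. Move $x$
within $R(S)$ and $y$ within $L(T)$ until both are faces. A pair of faces has as
many zero-tracks as pole-tracks, because a dual edge crosses two train-tracks in
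opposite directions. So there is a zero-track $U$, and
$a_S,a_T\in(a_U,a_U+1)$ by Point~1.

If $S$ and $T$ are not parallel, then $T$ meets both $R(S)$ and $L(S)$. So $x$ and
$y$ can cross $T$ at the same moment without meeting $S$. Afterwards Point~1
applies, and we conclude by (b).

3. Apply the last argument to $S=T_\beta$ and $T=T_\alpha$, moving $\bs$ to $\fs$
and $\ws$ to $\fs'$. Here $x$ crosses ahead of $y$.
\end{proof}

Let $\es_1,\dots,\es_k$ be the edges around a vertex of either color, in
counterclockwise order. The train-track cutting the corner between $\es_j$ and
$\es_{j+1}$ is $T_\beta$ for $\es_j$ and $T_\alpha$ for $\es_{j+1}$. Move the other
endpoint from each edge to the next, alongside this train-track. In total,
$\arg(\bs-\ws)$ increases by $2\pi$. By (a) and Point~3, the two lifted angles of
$\es_j$ are then $a_j$ and $a_{j+1}$, where
\begin{equation}\label{eq:vertex}
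a_1<a_2<\dots<a_{k+1}=a_1+1 .
\end{equation}
In particular, a train-track cuts at most one corner at each vertex.

\subsection{The Kasteleyn condition}\label{sub:Kast}

Fix arbitrary lifts $\wt\alpha_T\in\wt A_0$ of the angles. The \emph{discrete Abel
map} assigns a divisor on $\wt A_0$ to each vertex and face. It vanishes at a
reference face, and increases by $\wt\alpha_T$ when $T$ is crossed from left to
right. Its degree is $1$, $0$, $-1$ on black vertices, faces and white vertices,
respectively. Define $\Ks$ by~\eqref{eq:K} on edges and by $0$ elsewhere. By
Lemma~\ref{lem:pos}, the entry of an edge is real, with the sign of
$\sin\pi(\wt\beta-\wt\alpha)$.

\begin{prop}\label{prop:Kast}
The operator $\Ks$ is Kasteleyn: the product of its entries around a face of
degree $2m$ has sign $(-1)^{m+1}$.
\end{prop}

\begin{proof}
Let $\vs_1,\dots,\vs_{2m+1}=\vs_1$ be the vertices of the face $\fs$ in
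counterclockwise order, and let $T_j$ cut the corner at $\vs_j$. For the edge
$\vs_j\vs_{j+1}$ we have $T_\beta=T_j$ and $T_\alpha=T_{j+1}$. Put
$c_j=a_{T_j}(\vs_j,\fs)$, following the argument around $\fs$, so that
$c_{2m+1}=c_1+1$.

Apply Lemma~\ref{lem:key}(1) with $y=\fs$ and $x$ in the face across
$\vs_j\vs_{j+1}$. It shows that $c_j-c_{j+1}$ lies in $(0,1)$ if $\vs_j$ is black,
and in $(-1,0)$ if $\vs_j$ is white. So $\prod_{j=1}^{2m}\sin\pi(c_j-c_{j+1})$ has
sign $(-1)^m$. Replacing $c_{2m+1}$ by $c_1$ reverses this sign. Replacing then
each $c_j$ by $\wt\alpha_{T_j}$ preserves it, since $c_j$ occurs in two factors.
\end{proof}

\subsection{Forms in the kernel}\label{sub:ker}

For a divisor $D=\sum n_ix_i$ on $\wt A_0$, write $E_D(u)=\prod E(x_i,u)^{n_i}$.
For any black vertex $\bs$ and white vertex $\ws$, set
\begin{equation}\label{eq:g}
g_{\bs,\ws}(u)=\frac{\theta(u-t-\md(\bs))}{E_{\md(\bs)}(u)}\cdot
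\theta(u+t+\md(\ws))\,E_{\md(\ws)}(u).
\end{equation}
For an edge, this is the $1$-form of (R2) with $e=t+\md(\fs)$, $x=\wt\beta$ and
$y=\wt\alpha$. In general it is an alternating product of such forms along a path
from $\bs$ to $\ws$, so it is again a meromorphic $1$-form on $\Sigma$.

The theta factors do not vanish on $A_0$, by Lemma~\ref{lem:pos}. Hence the poles
of $g_{\bs,\ws}$ are the angles of the pole-tracks of $(\bs,\ws)$, and its zeros on
$A_0$ are the angles of the zero-tracks. There is no cancellation, by
Lemma~\ref{lem:key}(1).

\begin{lem}\label{lem:ker}
For an edge $\ws\bs$, the form $\Ks_{\ws,\bs}\,g_{\bs,\ws}$ has residue $1$ at
$\beta$ and $-1$ at $\alpha$. Moreover, for all vertices,
\[
\sum_{\bs\sim\ws}\Ks_{\ws,\bs}\,g_{\bs,\ws'}=0
\qquad\text{and}\qquad
\sum_{\ws\sim\bs}g_{\bs',\ws}\,\Ks_{\ws,\bs}=0 .
\]
\end{lem}

\begin{proof}
The residues are read off from~\eqref{eq:K}, \eqref{eq:g} and (R1), since $\theta$
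is even. By the product form of~\eqref{eq:g}, it suffices to treat the first sum
when $\ws'=\ws$. Its poles are at most simple, and each corner at $\ws$
contributes residues $1$ and $-1$ at the same point. So the sum is holomorphic. It
vanishes on the divisor of $\theta(u+t+\md(\ws))$, which avoids $A_0$, so it is
zero by (R3). The second sum is treated in the same way.
\end{proof}

\subsection{The inverses}\label{sub:inv}

Define the \emph{sector} $s_{\bs,\ws}$ as the projection to $A_0$ of
$[\min a_S,\max a_S]$, where $S$ ranges over the pole-tracks of $(\bs,\ws)$. By
Lemma~\ref{lem:key}, it is a proper arc containing all the poles of $g_{\bs,\ws}$
and none of its zeros, and for an edge it runs from $\alpha$ to $\beta$. These are
the properties by which sectors are specified in~\cite[Section~3.4]{BCdT}.

Fix $u_0\in\D$. If $s\in A_0$ is not a pole, choose a path $\gamma$ from $s$ to
$u_0$ in $\Sigma^+$ avoiding the poles, and put
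\[
I^s_{\bs,\ws}=\frac1{2i\pi}\int_{\gamma-\sigma(\gamma)}g_{\bs,\ws}\,.
\]
Two choices of $\gamma$ differ in homology by a combination of $A_1,\dots,A_g$.
These cycles are fixed by $\sigma$, so the choice does not matter. When $s$ passes
a pole in the positive direction, $I^s_{\bs,\ws}$ increases by the residue. The
precise meaning of~\eqref{eq:A} is that $\As^{u_0}_{\bs,\ws}=I^s_{\bs,\ws}$ for
$s\notin s_{\bs,\ws}$.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The first claim is Proposition~\ref{prop:Kast}. Choose the origin $0\in A_0$
outside the countable set $\ma(\T)$. For a pole $p$ of $g_{\bs,\ws}$, all
pole-tracks of angle $p$ have the same lifted angle $a_p(\bs,\ws)$, by
Lemma~\ref{lem:key}(2). A point outside the sector has a lift $c$ such that all
the $a_p$ lie in $(c-1,c)$. As $s$ goes from $0$ to $c$, it passes $p$ exactly
$\lfloor a_p\rfloor+1$ times, counted with sign. Since the residues sum to zero,
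\begin{equation}\label{eq:floor}
\As^{u_0}_{\bs,\ws}=I^0_{\bs,\ws}
+\sum_p\lfloor a_p(\bs,\ws)\rfloor\,\res_p g_{\bs,\ws}\,.
\end{equation}
The path defining $I^0$ does not depend on the vertices, so $\Ks I^0=0$ and
$I^0\Ks=0$ by Lemma~\ref{lem:ker}.

On the diagonal, Lemma~\ref{lem:ker} and~\eqref{eq:vertex} give
\[
(\Ks\As^{u_0})_{\ws,\ws}
=\sum_{j=1}^k\bigl(\lfloor a_{j+1}\rfloor-\lfloor a_j\rfloor\bigr)=1 .
\]

Now let $\ws'\ne\ws$. The region of $\ws$, together with the edges at $\ws$, has a
simply connected neighborhood $N$ that misses $\ws'$. Choose
$\arg(\,\cdot-\ws')$ continuous on $N$. We claim that $a_p(\bs,\ws')$ is the same
for all $\bs\sim\ws$ such that $p$ is a pole of $g_{\bs,\ws'}$.

Let $\bs_1,\bs_2$ be two such neighbors, with pole-tracks $S_1,S_2$ of angle $p$.
These are equal or parallel, say $R(S_2)\subset R(S_1)$, so $S_1$ is a pole-track
for both. If $S_1$ cuts no corner at $\ws$, join $\bs_1$ to $\bs_2$ through $\ws$.
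Otherwise it cuts exactly one, which lies between $\ws\bs_1$ and $\ws\bs_2$, and
we join $\bs_1$ to $\bs_2$ alongside it. Either path stays in $N\cap R(S_1)$, so
the claim follows from (a).

Hence there are integers $k_p$ such that
\[
(\Ks\As^{u_0})_{\ws,\ws'}
=\sum_pk_p\res_p\Bigl(\sum_{\bs\sim\ws}\Ks_{\ws,\bs}\,g_{\bs,\ws'}\Bigr)=0 .
\]
The proof of $\As^{u_0}\Ks=\mathrm{Id}$ is the same, with the white vertex moving
around a black one and left sides in place of right sides.
\end{proof}

\section{The periodic case}\label{sec:per}

After recalling the general theory in Section~\ref{sub:prelim}, we estimate
$\As^{u_0}$ at infinity in Section~\ref{sub:decay} and deduce
Theorem~\ref{thm:Gibbs} in Section~\ref{sub:Gibbs}.

\subsection{Preliminaries}\label{sub:prelim}

The setting is that of~\cite[Section~4.2]{BCdT}. The graph and the lifts
$\wt\alpha_T$ are $\ZZ^2$-periodic, and so is $\md$ on faces, as a map to the
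Jacobian. Thus $\Ks$ is periodic. The train-tracks of $\Gs/\ZZ^2$ have non-zero
homology classes $(h_T,v_T)$, which are equal exactly for parallel train-tracks.
Placed end to end in cyclic order, they bound a polygon $N(\Gs)$, assumed to have
positive area.

Translation by $n\in\ZZ^2$ adds to $\md$ the divisor
$D_n=\sum_{T\in\T/\ZZ^2}(n_1v_T-n_2h_T)\,\wt\alpha_T$, whose Abel image lies in
$\ZZ^g$. So~\eqref{eq:g} gives
\begin{equation}\label{eq:z}
g_{\bs+n,\ws}=z^n\,g_{\bs,\ws},\qquad\text{where }
z^n=z_1^{n_1}z_2^{n_2}=1/E_{D_n}.
\end{equation}
As ratios of $1$-forms, $z_1$ and $z_2$ are meromorphic functions on $\Sigma$.
They are real on $A_0$ by Lemma~\ref{lem:pos}, so $z\circ\sigma=\bar z$ and
$\ell\circ\sigma=\ell$. For $e\in\RR^2$, the function $e\cdot\ell$ is harmonic
apart from logarithmic singularities at the angles. If $e\ne0$ it is not constant,
because the classes $(h_T,v_T)$ span the plane.

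Let $\Ks(z)$ be the matrix of $\Ks$ on functions satisfying $f(\,\cdot+n)=z^nf$,
and let $P=\det\Ks(z)$. The \emph{spectral curve} is
$\C=\{P=0\}\subset(\CC^*)^2$, and its \emph{amoeba} $\Am$ is its image under
$\mathrm{Log}(z)=(\log|z_1|,\log|z_2|)$. By~\eqref{eq:vertex}, the edges whose
sector contains $0$ form a periodic dimer configuration. Together with
Proposition~\ref{prop:Kast}, this allows us to apply the following results, which
concern arbitrary positive periodic weights.
\begin{itemize}
\item[(D1)] \cite[Section~4]{KOS}. For $B\in\RR^2$ and $\bs,\ws$ in a fundamental
domain, the absolutely convergent integrals
\[
A^B_{\bs+n,\ws}=\iint_{\mathrm{Log}(z)=B}\Ks(z)^{-1}_{\bs,\ws}\,z^n\,
\frac{dz_1}{2i\pi z_1}\frac{dz_2}{2i\pi z_2}
\]
define a translation invariant inverse of $\Ks$. Inserted in~\eqref{eq:P}, these
inverses give the two-parameter family of ergodic Gibbs measures. The measure is
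liquid in the interior of $\Am$. It is constant on the closure of each component
of $\RR^2\setminus\Am$: gaseous if the component is bounded, solid otherwise.
(In~\cite{BCdT}, the field $B$ is written $(B_x,B_y)=(-B_2,B_1)$.)
\item[(D2)] \cite[Section~5]{KOS}, \cite{KO,MR}. The curve $\C$ is Harnack. In
particular, $P$ is irreducible and the only singularities of $\C$ are isolated real
nodes. The fibers of $\mathrm{Log}\colon\C\to\Am$ are the orbits of complex
conjugation, $\partial\Am$ is the image of the non-isolated real points, and the
components of $\RR^2\setminus\Am$ are convex.
\item[(D3)] \cite[Theorem~3.12]{GK}. The Newton polygon of $P$ is a translate of
$N(\Gs)$.
\end{itemize}

\subsection{Decay of the inverses}\label{sub:decay}

\begin{prop}\label{prop:decay}
For all $u_0\in\D$ and all $\bs,\ws$, we have
$\As^{u_0}_{\bs+n,\ws}=o\bigl(|z(u_0)^n|\bigr)$ as $|n|\to\infty$.
\end{prop}

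\begin{proof}
By compactness of the circle of directions, it suffices to fix an orthonormal
basis $(e,e')$ of $\RR^2$, of either orientation, and to treat
$n=\rho(e+\varepsilon e')$ with $\rho\to\infty$ and
$0\le\varepsilon\le\varepsilon_0$, for some $\varepsilon_0>0$. Put
$h=e\cdot(\ell-\ell(u_0))$ and $h'=e'\cdot(\ell-\ell(u_0))$. We construct a path
$\gamma$ joining $u_0$ to $A_0$ and avoiding the angles, such that for some $C>0$,
\begin{equation}\label{eq:down}
h<0\quad\text{and}\quad h'\le C|h|\qquad\text{on }\gamma\setminus\{u_0\}.
\end{equation}

In a local coordinate $\xi$ centered at $u_0$, the non-constant harmonic functions
$h$ and $h'$ have leading terms $\re(c\xi^k)$ and $\re(c'\xi^j)$. Leave $u_0$ along
a short segment on which the first is negative. If $j<k$, require the second to be
negative too. This is possible because the second is negative on an angular
interval of length $\pi/j>\pi/k$. In both cases,~\eqref{eq:down} holds on the
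segment.

The segment enters a component $W$ of $\{h<0\}\subset\Sigma$. Since $h$ vanishes on
$\partial W$, the minimum principle shows that $W$ contains an angle $p$ with
$h(p)=-\infty$. Continue the path within $W$, avoiding the angles, to a point
$s\in A_0$ so close to $p$ that no angle lies between them. By compactness,
\eqref{eq:down} holds on this part too. Finally, reflect by $\sigma$ the portions
of the path lying outside $\Sigma^+$. This does not affect $h$ and $h'$.

Take $\varepsilon_0\le1/(2C)$ small enough that the order of $z^n$ at $p$ tends to
$+\infty$ with $\rho$, uniformly in $\varepsilon$. For large $\rho$, the point $p$
is then a zero of $g_{\bs+n,\ws}$, so $p$ and $s$ lie outside its sector.
By~\eqref{eq:z} and~\eqref{eq:down},
\[
\frac{|\As^{u_0}_{\bs+n,\ws}|}{|z(u_0)^n|}
\le\frac1{2\pi}\Bigl(\int_\gamma+\int_{\sigma(\gamma)}\Bigr)
\exp(\rho h/2)\,|g_{\bs,\ws}|\,,
\]
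which tends to zero by dominated convergence.
\end{proof}

\subsection{Ergodic Gibbs measures}\label{sub:Gibbs}

\begin{proof}[Proof of Theorem~\ref{thm:Gibbs}]
Let $B=\ell(u_0)$, fix $\ws$, and consider the sequences
\[
F_\bs(n)=e^{-n\cdot B}\bigl(\As^{u_0}_{\bs+n,\ws}-A^B_{\bs+n,\ws}\bigr).
\]
They tend to zero, by Proposition~\ref{prop:decay} and the Riemann--Lebesgue lemma.
So they are the Fourier coefficients of distributions $\mu_\bs$ on the torus
$\mathrm{Log}(z)=B$. As both operators invert $\Ks$, the vector $\mu=(\mu_\bs)$
satisfies $\Ks(z)\mu=0$, whence $P\mu_\bs=0$. By (D2), $\mu_\bs$ is supported on at
most two points. Thus $F_\bs$ is a finite sum of unitary characters of $\ZZ^2$ with
polynomial coefficients. Such a sum tends to zero only if it vanishes. Therefore
$\As^{u_0}=A^{\ell(u_0)}$.

It remains to describe $\ell$. For generic $u$, the function
$\bs\mapsto g_{\bs,\ws}(u)$ is a non-zero element of the kernel of $\Ks(z(u))$, by
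Lemma~\ref{lem:ker} and~\eqref{eq:z}. So $z=(z_1,z_2)$ maps
$\Sigma\setminus\ma(\T)$ to the irreducible curve $\C$. On $\Sigma$, the function
$z_1$ has degree $\frac12\sum_T|v_T|$ by~\eqref{eq:z}. This is the height of
$N(\Gs)$, which by (D3) is also the degree of $z_1$ on $\C$. Hence $z$ has degree
one, and $\Sigma\setminus\ma(\T)$ is the normalization of $\C$.

The two branches at an isolated real node are exchanged by $\sigma$. So by (D2),
$\ell$ is a bijection from $\D$ to $\Am$ taking the real locus to $\partial\Am$. It
is continuous and proper, hence a homeomorphism. The closed curves
$\ell(A_1),\dots,\ell(A_g)$ then bound the bounded components of
$\RR^2\setminus\Am$, and the images of the arcs of $A_0\setminus\ma(\T)$ bound the
unbounded ones. The remaining claims follow from (D1).
\end{proof}

\section{On the monotonicity hypothesis}\label{sec:more}

This last section checks that our hypothesis covers that of~\cite{BCdT}. There,
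$X_\Gs$ is the set of maps $\T\to A_0$ that give distinct angles to non-parallel
train-tracks and preserve the cyclic order of the outgoing ends of every pairwise
non-parallel triple. Sectors are then defined by means of the following property
\cite[Section~3.4]{BCdT}.
\begin{itemize}
\item[(S)] For any two vertices or faces, the angles of their pole-tracks and those
of their zero-tracks lie in two disjoint arcs of $A_0$.
\end{itemize}

\begin{prop}
A map is monotone if and only if it belongs to $X_\Gs$ and satisfies
\textup{(S)}. In the setting of Section~\ref{sec:per}, every element of $X_\Gs$ is
monotone.
\end{prop}

\begin{proof}
Monotone maps lie in $X_\Gs$ by definition, and satisfy (S) by
Lemma~\ref{lem:key}. Conversely, let $\ma\in X_\Gs$, and let $\Gamma$ be the graph
on $\T$ joining non-parallel train-tracks. Along an edge $ST$ of $\Gamma$, the
inequalities of Definition~\ref{def:mono} determine the lifts for $T$ from those
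for $S$. This is consistent around a cycle exactly when the angles and the ends
wind the same number of times, each step being taken in the positive direction. It
suffices to check chordless cycles. As $\Gamma$ is the incomparability graph of a
partial order, these have length $3$ or $4$~\cite{Gal}.

Triangles are consistent by definition of $X_\Gs$. In a chordless square
$S,T,S',T'$, we may assume $R(S)\subset R(S')$ and $R(T)\subset R(T')$. Pick
$x\in R(S)\cap L(T')$ and $y\in L(S')\cap R(T)$. Then $S,S'$ are pole-tracks and
$T,T'$ are zero-tracks of $(x,y)$. The ends wind twice, by the inequalities on
lifted ends in the proof of Lemma~\ref{lem:key}(1), and the angles wind twice
by~(S). In the periodic case (S) is not needed: a train-track of a third homology
class splits the square into four triangles.
\end{proof}

\begin{exm}
For non-periodic graphs, (S) does not follow from $\ma\in X_\Gs$. Take a western
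and an eastern half of the hexagonal lattice, with vertical zigzag boundaries whose
$2$-valent vertices $\bs_j$ and $\bs_j'$, $j\in\ZZ$, are black. Join $\bs_j$ and
$\bs_j'$ to a new white vertex $\ws_j$, and join $\ws_j$ to $\ws_{j+1}$ through a
new $2$-valent black vertex.

The resulting graph is minimal. Its western train-tracks are vertical lines $S_i$,
and curves $U_j$ that reach the middle and turn back. Call the eastern ones $T_i$
and $V_j$. Every $S_i$ is parallel to every $V_j$, and every $T_i$ to every $U_j$,
so no pairwise non-parallel triple contains both an $S_i$ and a $T_k$. We thus
obtain an element of $X_\Gs$ by placing the four families, each in its own order,
in four disjoint arcs in the cyclic order $U,S,T,V$. For $\bs$ far west and $\ws$
far east, $g_{\bs,\ws}$ has poles in the arcs $U,T$ and zeros in the arcs $S,V$.
It therefore has no sector, and~\eqref{eq:A} is not defined.
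\end{exm}

\end{document}
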